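\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Coarse Ricci curvature of Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the coarse Ricci curvature of the random walk on small balls of a reversible Finsler manifold, answering a question of Ollivier. The leading coefficient consists of an averaged flag curvature, a drift term, and a nonpositive term which measures in the 2-Wasserstein metric how the unit ball changes shape along a geodesic. We also show that neither a positive lower bound on this curvature nor the curvature-dimension condition of Lott, Sturm and Villani implies the other. The failure cannot be repaired by changing the diffusion: for $n\ge3$ and $\eta>0$, the sphere $S^n$ carries a Finsler metric with flag curvature in $[1-\eta,1+\eta]$ which satisfies $\CD(n-1-\eta,n+\eta)$, and on which no elliptic diffusion is non-expanding in the 1-Wasserstein distance.
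\end{abstract}

\tableofcontents

\section{Introduction}

Optimal transport offers two ways of describing Ricci curvature on a metric space. The condition $\CD(K,N)$ of Lott, Sturm and Villani \cite{LV,St} asks for convexity of entropy along Wasserstein geodesics. Ollivier \cite{Ol1} starts instead from a Markov kernel $m=(m_x)$ and defines its coarse Ricci curvature by
\[
\kappa_m(x,y)=1-\frac{W_1(m_x,m_y)}{d(x,y)},\qquad x\neq y.
\]
On a Riemannian manifold the two descriptions agree \cite{vRS}. If $m_x$ is uniform on the ball of radius $\eps$ and $y$ is close to $x$ in the unit direction $v$, then $\kappa_m(x,y)$ equals $\eps^2\Ric(v,v)/(2(n+2))$ to leading order \cite[Example 7]{Ol1}.

Finsler manifolds are the basic non-Riemannian examples of $\CD(K,N)$ spaces. Ohta \cite{Oh} proved that the condition is equivalent there to a lower bound on a weighted Ricci curvature. In his list of open problems \cite{Ol2}, Ollivier notes that normed spaces have zero coarse curvature and asks what his definition gives on Finsler manifolds. A second problem in that list asks how the definition is related to that of Lott, Sturm and Villani. In this article we answer the first question for reversible metrics, which are those that define metric spaces. We answer the second within the same class.

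Expansions of coarse curvature are known for weighted Riemannian manifolds \cite{ALP1}, for submanifolds of Euclidean space \cite{ALP2}, for point clouds \cite{GTW}, and in Lorentzian signature \cite{BBR}. Closest to our formula is the work of Veysseire \cite{Ve} on general diffusions on a Riemannian manifold, where a nonpositive term quadratic in the derivative of the diffusion matrix appears. For Finsler metrics we know of no computation beyond normed spaces, for which see also \cite[Section 2]{EJ}. Regarding the second question, $\CD(K,\infty)$ implies Wasserstein contraction of the heat flow when that flow is linear \cite{AGS}. Ohta and Sturm \cite{OS} showed that the nonlinear heat flow of a non-Euclidean normed space is not contractive. On a normed space, however, every translation invariant random walk is non-expanding. Their result therefore leaves open whether a positively curved Finsler manifold always carries some contracting diffusion.

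\subsection*{Main Results}

Let $(M,F)$ be a closed connected reversible Finsler manifold of dimension $n\ge2$, and let $\mm$ be a smooth positive measure. The test measures are
\[
\mu_x^\eps=\frac{\mm|_{B(x,\eps)}}{\mm(B(x,\eps))},
\]
and $\kappa^\eps$ denotes their coarse curvature. Write $B_x\subset T_xM$ for the unit ball and $\lambda_x$ for the uniform probability measure on it. For a unit vector $v\in T_xM$, let $g_v$ be the fundamental tensor, $R_v$ the curvature operator, and $T_v$ and $S$ the tangent curvature and S-curvature of Shen. These are recalled in Section \ref{sec:fermi}. Set
\[
\cR(v)=\int g_v(R_vu,u)\,d\lambda_x(u),\qquad
\cS(v)=\int\big(T_v(u)+2g_v(v,u)S(u)\big)\,d\lambda_x(u).
\]
Let $\gamma$ be the geodesic with $\dot\gamma(0)=v$, and write $\dot\cS(v)=\frac{d}{dt}\big|_0\cS(\dot\gamma(t))$. Choose a parallel $g_{\dot\gamma}$-orthonormal frame $e_1=\dot\gamma,e_2,\dots,e_n$ along $\gamma$. Let $\nu_t$ be the law on $\R^{n-1}$ of the components along $e_2(t),\dots,e_n(t)$ of a uniform point of $B_{\gamma(t)}$. The \emph{deformation term} is
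\begin{equation}\label{eq:D}
\cD(v)=\sup_{\psi\in C^\infty(\R^{n-1})}\Big\{2\frac{d}{dt}\Big|_0\int\psi\,d\nu_t-\int|\nabla\psi|^2d\nu_0\Big\}\ \ge0 .
\end{equation}
This is the squared norm of $\dot\nu_0$ as a tangent vector to the 2-Wasserstein space. Finally, put
\[
\Ric^c=(n+2)\big(\cR+\dot\cS-\cD\big).
\]

\begin{theorem}\label{thm:main}
The function $\Ric^c$ is finite and continuous on the unit sphere bundle. For $x=\gamma(0)$ and $y=\gamma(\delta)$ with $\delta>0$,
\[
W_1(\mu_x^\eps,\mu_y^\eps)=d(x,y)\Big(1-\frac{\eps^2}{2(n+2)}\Ric^c(v)+o(\eps^2)\Big)
\]
as $\max(\eps,\delta)\to0$, uniformly in $v$ and with no condition on $\delta/\eps$. Moreover,
\[
\lim_{\eps\to0}\frac{2(n+2)}{\eps^2}\inf_{x\ne y}\kappa^\eps(x,y)=\min_{F(v)=1}\Ric^c(v).
\]
\end{theorem}

For a Riemannian metric and $\mm=e^{-V}\mathrm{vol}$, we have $T=0$, $\cD=0$ and $S=dV$. Thus $\Ric^c=\Ric+2\nabla^2V$, in agreement with \cite{ALP1}. In general $\Ric^c$ is a different invariant from Ohta's curvature, and the next two theorems show that positivity of either does not imply positivity of the other. Distances between metrics on $S^n$ refer to their restrictions to the round unit sphere bundle.

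\begin{theorem}\label{thm:noCD}
Let $n\ge2$, $\eta>0$ and $K\in\R$. There is a reversible Finsler metric on $S^n$, within $\eta$ of the round metric in $C^2$, with the following properties. For its Hausdorff measure and all small $\eps$,
\[
\inf_{x\neq y}\kappa^\eps(x,y)\ge\frac{\eps^2}{2(n+2)}(n-1-\eta).
\]
The condition $\CD(K,\infty)$ fails for every smooth positive measure.
\end{theorem}

In the opposite direction we allow arbitrary kernels. Write $M_j(x)=\int d(x,z)^j\,dm_x(z)$.

\begin{theorem}\label{thm:nowalk}
Let $n\ge3$ and $\eta,\Lambda>0$. There are a reversible Finsler metric on $S^n$, within $\eta$ of the round metric in $C^1$, a nonempty finite set $P\subset S^n$ and a constant $C$ such that:
\begin{enumerate}
\item[(a)] all flag curvatures lie in $[1-\eta,1+\eta]$, and $\CD(n-1-\eta,n+\eta)$ holds for the Hausdorff measure;
\item[(b)] every Markov kernel $m$ satisfies
\[
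\inf_{x\ne y}\kappa_m(x,y)\le-\Lambda\max_{x\in P}M_2(x)+C\sup_xM_3(x).
\]
\end{enumerate}
\end{theorem}

The transition kernel at time $t$ of a smooth elliptic diffusion has $M_2\ge ct$ and $M_3=O(t^{3/2})$. By (b), no such diffusion on this sphere is non-expanding in $W_1$, nor therefore in any $W_p$. The same holds for every walk with sufficiently short steps whose second moments are comparable from point to point. Some restriction on the steps is needed, since a kernel independent of $x$ has curvature one.

The proof of Theorem \ref{thm:main} builds on the method of Arnaudon, Li and Petko \cite{ALP2}. They work in Fermi coordinates and correct a model transport in the directions transverse to the geodesic. They then certify its optimality by a test function, adapted to the transverse variables, whose gradient has norm one up to third order. In their setting the correction is explicit and too small to affect the result. Here it contributes at leading order. The correction and the test function come from two dual quadratic problems, whose common value is $\cD$. Test functions of the same kind give Theorem \ref{thm:nowalk}(b).

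\subsubsection*{Discussion}

Consider a closed geodesic along which all flag curvatures equal one, and let $\sigma(t)^2=\int|w|^2d\nu_t(w)$. Then $\cR=\sigma^2$, and multiples of $|w|^2$ in \eqref{eq:D} give $\cD\ge\dot\sigma^2$. Since $\dot\cS$ integrates to zero,
\[
\oint\Ric^c(\dot\gamma)\,dt\le(n+2)\oint(\sigma^2-\dot\sigma^2)\,dt .
\]
On a Riemannian manifold $\sigma$ is constant. On a Finsler manifold the width of the unit ball is measured with $g_{\dot\gamma}$, which depends only on the germ of $F$ in the direction $\dot\gamma$. This germ can be changed so that $\sigma$ varies rapidly while the flag curvature hardly moves. A different random walk could adapt its covariance to one such geodesic. In Theorem \ref{thm:nowalk} we use finitely many geodesics which make incompatible demands at their crossing points.

Section \ref{sec:prelim} contains the Fermi coordinates, the expansion of the test measures and the transport estimate. Theorems \ref{thm:noCD} and \ref{thm:nowalk} are proved in Section \ref{sec:spheres}, and Theorem \ref{thm:main} in Section \ref{sec:general}. These two sections are independent of each other. Section \ref{sec:appl} treats Berwald metrics and gives a spectral gap estimate.

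\section{Preliminaries}\label{sec:prelim}

\subsection{Fermi coordinates}\label{sec:fermi}

We refer to \cite{Sh} for the following background. The function $F(x,\xi)$ is smooth for $\xi\ne0$ and is a norm in $\xi$. The form $g_v=\frac12\partial_\xi^2F^2(x,v)$ is positive definite, and $F^*$ denotes the dual norm. Geodesics solve $\ddot c+2G(c,\dot c)=0$, where the spray $G$ is $C^1$, is 2-homogeneous in $\xi$, and satisfies
\begin{equation}\label{eq:spray}
4g_{ij}G^j=\xi^k\partial_{x^k}\partial_{\xi^i}F^2-\partial_{x^i}F^2,\qquad \xi\cdot F_x=2G\cdot F_\xi .
\end{equation}
If $\mm=\varrho\,dx$ in a chart, the coordinate-independent quantities used above are
\begin{align}
(R_\xi)^i_k&=2\partial_{x^k}G^i-\xi^j\partial_{x^j}\partial_{\xi^k}G^i+2G^j\partial_{\xi^j}\partial_{\xi^k}G^i-\partial_{\xi^j}G^i\,\partial_{\xi^k}G^j,\label{eq:R}\\
S(\xi)&=\partial_{\xi^i}G^i-\xi^i\partial_{x^i}\log\varrho,\label{eq:S}\\
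T_v(u)&=g_v\big(v,\,2G(x,u)-\partial_\xi^2G(x,v)[u,u]\big).\notag
\end{align}
The operator $R_v$ is $g_v$-self-adjoint and annihilates $v$. For unit $v$, the flag curvatures with pole $v$ are the values of its quadratic form on $g_v$-unit vectors orthogonal to $v$. The Hausdorff measure has density $\varrho=\mathrm{const}/|B_x|$. Ohta's theorem \cite{Oh} states that, for $N\in(n,\infty]$, the condition $\CD(K,N)$ holds if and only if
\begin{equation}\label{eq:Ohta}
\Ric_N(v):=\tr R_v+\dot S(v)-\frac{S(v)^2}{N-n}\ge K\quad\text{for all unit }v .
\end{equation}

In coordinates $(t,w)\in\R\times\R^{n-1}$ we split vectors as $\xi=(\xi^1,\xi')$, and covectors likewise. The symbol $O_k$ stands for a smooth function vanishing to order $k$ on the set $\{w=0,\ \xi=(1,0)\}$, or on the corresponding set of covectors.

\begin{lemma}[Fermi coordinates]\label{lem:fermi}
For every unit vector $v$ there is a chart of uniform size in which $\gamma(t)=(t,0)$, the coordinate frame along $\gamma$ is $(e_j(t))$, and
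\begin{equation}\label{eq:normal}
F(t,w;\xi)=\xi^1+\tfrac12|\xi'|^2-\tfrac12R_t(w,w)+O_3 .
\end{equation}
Here $R_t$ is the matrix of $R_{\dot\gamma(t)}$ in $e_2,\dots,e_n$. Locally, the chart can be chosen to depend smoothly on $v$. In any chart in which \eqref{eq:normal} holds,
\begin{equation}\label{eq:dual}
F^*(t,w;\omega)=\omega_1+\tfrac12|\omega'|^2+\tfrac12R_t(w,w)+O_3,\qquad T_{\dot\gamma}(u)=2G^1(\gamma,u).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the unit radial vector field of $\gamma(-r_0)$, for a small fixed $r_0$. Its integral curves are geodesics. By \cite[Section 6.2]{Sh} they are also geodesics of the Riemannian metric $g_U$, and along them $F$ and $g_U$ have the same covariant derivative and curvature operator. Take Fermi coordinates of $g_U$ along $\gamma$. The usual expansion of a Riemannian metric in these coordinates gives
\[
g_U(\xi,\xi)=(\xi^1)^2+|\xi'|^2-R_t(w,w)+O_3 .
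\]
By homogeneity, $F^2$ and $g_U$ have the same 2-jet at $\xi=U$. Also $U=(1,0)+O(|w|)$. Hence $F^2-g_U=O_3$, which proves \eqref{eq:normal}.

Near $w=0$, $\omega=(1,0)$, the dual norm is the maximum over small $p\in\R^{n-1}$ of
\[
\frac{\omega_1+\omega'\cdot p}{F(t,w;1,p)}=\omega_1+\omega'\cdot p-\tfrac12|p|^2+\tfrac12R_t(w,w)+\text{terms of third order}.
\]
The maximizer is $p=\omega'+O_2$, and the first formula in \eqref{eq:dual} follows.

For the second, restrict to $w=0$. The first identity in \eqref{eq:spray} gives $G=O_2$. Furthermore $\xi\cdot F_x=\xi^1F_t+\xi'\cdot F_w=O_3$ and $F_\xi=(1,0)+O_1$. The second identity in \eqref{eq:spray} then gives $G^1=O_3$. Thus $\partial_\xi^2G^1(\gamma,\dot\gamma)=0$, as required.
\end{proof}

\subsection{Test measures in coordinates}

Fix any chart. For $\eps>0$ define $\lambda_{x,\eps}$ by requiring that $\mu_x^\eps$ be the law of $x+\eps u$ when $u$ has law $\lambda_{x,\eps}$. Set $\lambda_{x,0}=\lambda_x$ and $a^{ij}(x)=\int u^iu^j\,d\lambda_x$.

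\begin{lemma}\label{lem:measures}
The measure $\lambda_{x,\eps}$ has a smooth positive density $\rho_{x,\eps}$ on a smooth domain $\Omega_{x,\eps}$. Both depend smoothly on $(x,\eps)$, up to $\eps=0$. We have $\int u\,d\lambda_{x,\eps}=\eps b(x)+O(\eps^2)$ in $C^1$, where
\begin{equation}\label{eq:b}
b^j=-\int\big(G^j(x,u)+u^jS(u)\big)\,d\lambda_x=a^{ij}\partial_i\log\varrho+\frac{\partial_i(|B_x|a^{ij})}{2|B_x|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_u$ be the geodesic from $x$ with velocity $u$. The boundary of $\Omega_{x,\eps}$ is the image of $\partial B_x$ under
\[
u\longmapsto\frac{c_u(\eps)-x}{\eps}=\int_0^1\dot c_u(\eps s)\,ds=u-\eps G(x,u)+O(\eps^2).
\]
This map is smooth in $(x,\eps,u)$ for $u\neq0$. The density is proportional to $\varrho(x+\eps u)$, so the smoothness assertions follow.

By reversibility $\int u\,d\lambda_x=0$, so the variation of the normalizing constant does not contribute to $b$. With $\mathbf n$ the outer normal, we obtain
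\[
b^j=a^{ij}\partial_i\log\varrho-\frac1{|B_x|}\int_{\partial B_x}u^j\,G\cdot\mathbf n .
\]
The divergence theorem and \eqref{eq:S} give the first expression in \eqref{eq:b}. By \eqref{eq:spray}, $G\cdot\mathbf n=u^iF_{x^i}/(2|F_\xi|)$. The normal velocity of $\partial B_x$ under a change of $x^i$ is $-F_{x^i}/|F_\xi|$. Therefore $-\int_{\partial B_x}u^jG\cdot\mathbf n=\frac12\partial_i\int_{B_x}u^iu^j\,du$, which gives the second expression.
\end{proof}

\subsection{Proposed transport}

Fix a unit vector $v$ at $x$, and let $\partial_v$ denote differentiation in $x$ in that direction. Define $\phi_\eps$ on $\Omega_{x,\eps}$, up to a constant, by
\begin{equation}\label{eq:neumann}
\int\nabla h\cdot\nabla\phi_\eps\,d\lambda_{x,\eps}=\partial_v\int h\,d\lambda_{x,\eps}\qquad\text{for all }h\in C^\infty(\R^n).
\end{equation}
This is the Neumann problem $\operatorname{div}(\rho\nabla\phi_\eps)=-\partial_v\rho$, with $\partial_{\mathbf n}\phi_\eps$ equal to the normal velocity of the boundary. It is solvable because the total mass is constant. By Lemma \ref{lem:measures} and Schauder theory, $\nabla\phi_\eps$ is smooth up to the boundary and depends smoothly on the parameters.

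We are free to add a rearrangement of the ball. Call $X$ \emph{admissible} if it is a smooth divergence-free vector field with compact support in the interior of $B_x$. Put $Z=\nabla\phi_0+X$ and
\begin{equation}\label{eq:J}
J=F_x\cdot b+F_\xi\cdot\partial_vb+\frac12\int D^2F\big[(u,Z(u)),(u,Z(u))\big]\,d\lambda_x(u).
\end{equation}
Here $D^2F$ is the Hessian in $(x,\xi)$, and all derivatives of $F$ are taken at $(x,v)$.

\begin{proposition}\label{prop:upper}
For small $\eps$ and every smooth $f$,
\[
\partial_v\int f\,d\mu_x^\eps\le(1+\eps^2J+C\eps^3)\Lip(f).
\]
The constant $C$ and the range of $\eps$ are uniform when the chart, $v$ and $X$ vary in a compact smooth family.
\end{proposition}

\begin{proof}
Let $Z_\eps=\nabla\phi_\eps+X/(|B_x|\rho_{x,\eps})$. Then $Z_\eps=Z+O(\eps)$, and \eqref{eq:neumann} holds with $Z_\eps$ in place of $\nabla\phi_\eps$. Hence
\[
\partial_v\int f\,d\mu_x^\eps=\int df_{x+\eps u}\big(v+\eps Z_\eps(u)\big)\,d\lambda_{x,\eps}\le\Lip(f)\int F\big(x+\eps u,v+\eps Z_\eps(u)\big)\,d\lambda_{x,\eps}.
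\]
Expand $F$ to second order at $(x,v)$. The linear terms are determined by $\int u\,d\lambda_{x,\eps}=\eps b+O(\eps^2)$ and by
\[
\int Z_\eps\,d\lambda_{x,\eps}=\partial_v\int u\,d\lambda_{x,\eps}=\eps\,\partial_vb+O(\eps^2).
\]
In the quadratic term we may set $\eps=0$ in $Z_\eps$ and $\lambda_{x,\eps}$, at a cost of $O(\eps^3)$.
\end{proof}

Suppose that such a choice has been made for every unit vector, from finitely many compact families. Integrate along a minimizing geodesic $\gamma$ from $x$ to $y$. Kantorovich--Rubinstein duality, in which smooth test functions suffice, gives
\begin{equation}\label{eq:upper}
W_1(\mu_x^\eps,\mu_y^\eps)\le d(x,y)\Big(1+\eps^2\sup_tJ(\dot\gamma(t))+C\eps^3\Big).
\end{equation}

\section{Spheres}\label{sec:spheres}

\subsection{Perturbations along a great circle}

Near a great circle of $S^n\subset\R^{n+1}$ we use the coordinates
\[
(t,w)\longmapsto\big(\sqrt{1-|w|^2}\,(\cos t,\sin t),\,w\big),\qquad t\in\R/2\pi\mathbb Z,\quad w\in\R^{n-1}.
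\]
The round volume is $dt\,dw$. Write $p=\xi'/\xi^1$ for the slope of a vector, and $r=|(w,p)|$. The round metric is $F_0=|\xi^1|\ell_0(w,p)$, where
\[
\ell_0=1+L_0+O(r^4),\qquad L_0=\tfrac12|p|^2-\tfrac12|w|^2 .
\]
We consider $F=|\xi^1|\ell(t,w,p)$ with $\ell=\ell_0$ outside a set where $r$ is small. Such a function is reversible, and it is a Finsler metric provided $\ell>0$ and $\partial_p^2\ell>0$. The next lemma computes its curvature by rescaling.

\begin{lemma}\label{lem:rescale}
Let $F_i=|\xi^1|\ell_i$, and let $(t_i,w_i,p_i)$ satisfy $0<r_i=|(w_i,p_i)|\to0$. Suppose that $(t_i,w_i/r_i,p_i/r_i)$ converges to a point $(t_*,W_*,Q_*)$, near which
\[
\hat\ell_i(t,W,Q):=r_i^{-2}\big(\ell_i(t,r_iW,r_iQ)-1\big)\longrightarrow L(t,W,Q)
\]
smoothly. Suppose that $\partial_Q^2L>0$, and that a substitution $\tilde W=A(t)W$ turns the Euler--Lagrange equation of $L$ into $\ddot{\tilde W}+k(t)\tilde W=0$, with $k$ scalar.

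Then the flag curvatures of $F_i$ with pole $(t_i,w_i,p_i)$ converge uniformly to $k(t_*)$. If $\det A\equiv1$, then $S$ and $\dot S$, computed for $dt\,dw$ at the corresponding unit vectors, tend to zero.
\end{lemma}

\begin{proof}
By reversibility assume $\xi^1>0$. Use the coordinates $(t,W)$ with $w=r_iW$. Geodesics, written as graphs over $t$, solve the Euler--Lagrange equation of $\hat\ell_i$, say $\ddot W=\Phi_i(t,W,\dot W)$. Their length element is $(1+r_i^2\hat\ell_i)\,dt$. Let $\theta_i$ be the total $t$-derivative of $\log(1+r_i^2\hat\ell_i)$ along this equation. The spray is
\[
2G^1=(\xi^1)^2\theta_i,\qquad 2G'=(\xi^1)^2(Q\theta_i-\Phi_i).
\]
Now $\theta_i\to0$, and $\Phi_i$ converges smoothly to the corresponding function for $L$. So the sprays converge smoothly. In the coordinates $(t,\tilde W)$ the limit is
\[
G^1=0,\qquad 2G'=(\xi^1)^2k(t)\tilde W,
\]
and our unit vectors have $\xi^1\to1$.

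For the limit, \eqref{eq:R} is a block triangular matrix with diagonal blocks $0$ and $k(t_*)I_{n-1}$. Eigenvalues do not depend on coordinates. Hence the $n-1$ eigenvalues of $R_v$ on the orthogonal complement of $v$ tend to $k(t_*)$, and by self-adjointness so do the flag curvatures. If $\det A\equiv1$, then $dt\,dw$ is a constant multiple of $dt\,d\tilde W$. By \eqref{eq:S}, $S$ converges smoothly to $\partial_{\xi^j}G^j=0$. Its derivative along the spray also tends to zero.
\end{proof}

\subsection{Coarse curvature without the curvature-dimension condition}

\begin{proof}[Proof of Theorem \ref{thm:noCD}]
We first show that, if $\|F-F_0\|_{C^2}\le\alpha$ is small and $\mm$ is the Hausdorff measure, then
\begin{equation}\label{eq:stable}
\inf_{x\ne y}\kappa^\eps(x,y)\ge\eps^2\Big(\frac{n-1}{2(n+2)}-C_n\alpha\Big)-C_F\eps^3 .
\end{equation}
Evaluate \eqref{eq:J} with $X=0$ in round normal coordinates centred at $x$. For $F_0$ we have $\partial_xF_0=0$ at the centre, and hence $Z=0$. The expansions
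\[
F_0(z,v)=1-\tfrac16\big(|z|^2-(z\cdot v)^2\big)+O(|z|^3),\qquad b(z)=-\frac{n-1}{3(n+2)}\,z+O(|z|^2)
\]
give $J=-\frac{n-1}{6(n+2)}-\frac{n-1}{3(n+2)}=-\frac{n-1}{2(n+2)}$.

In polar coordinates, $|B_x|$ and $|B_x|a^{ij}$ are integrals over a fixed sphere of powers of $F$ times fixed functions. Passing from $F_0$ to $F$ therefore changes them by $O(\alpha)$ in $C^2$. By \eqref{eq:b}, it changes $b$ by $O(\alpha)$ in $C^1$. The normal velocity $V_{\mathbf n}=-v\cdot F_x/|F_\xi|$ of $\partial B_x$ is $O(\alpha)$, and at $\eps=0$ equation \eqref{eq:neumann} reads
\[
\int_{B_x}\nabla h\cdot\nabla\phi_0=\int_{\partial B_x}V_{\mathbf n}\Big(h-\int h\,d\lambda_x\Big).
\]
Taking $h=\phi_0$ and using the trace and Poincar\'e inequalities gives $\|Z\|_{L^2}=O(\alpha)$. Thus $J$ changes by $O(\alpha)$, and \eqref{eq:stable} follows from \eqref{eq:upper}.

Now fix a great circle and a smooth compactly supported cutoff $\chi$ equal to one near zero. For a large integer $j$ set
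\[
s(t)=1+\alpha\sin jt,\qquad \ell=\ell_0+\tfrac12\chi(j^2r^2)\big(s(t)^2-1\big)|p|^2 .
\]
The perturbation has size $O(\alpha j^{-2})$, and each derivative costs a factor $O(j)$. So $\|F-F_0\|_{C^2}\le C\alpha$ uniformly in $j$. For small fixed $\alpha$, this is a Finsler metric with the required closeness, and \eqref{eq:stable} gives the required bound on $\kappa^\eps$.

The great circle $\gamma$ is still a unit speed geodesic, since $\ell=1+O(r^2)$. Apply Lemma \ref{lem:rescale} with $F_i=F$, $L=\frac12s^2|Q|^2-\frac12|W|^2$ and $A=sI$. By continuity, the flag curvature along $\gamma$ is $s^{-2}-\ddot s/s$. For any smooth measure, $\dot S$ has integral zero along $\gamma$. Therefore
\[
\oint\Ric_\infty(\dot\gamma)\,dt=(n-1)\int_0^{2\pi}\frac{1-\dot s^2}{s^2}\,dt .
\]
The right side is independent of the measure and tends to $-\infty$ as $j\to\infty$. For large $j$ this contradicts \eqref{eq:Ohta} with $N=\infty$.
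\end{proof}

\subsection{The curvature-dimension condition without coarse curvature}

We need many points and great circles with triple incidences. They come from the group law on a cubic curve, a classical device in the orchard problem (see \cite{GT}).

\begin{lemma}\label{lem:config}
There are a nonempty finite set $P\subset S^n$, great circles $\gamma_{x,i}$ and unit vectors $\mathbf e_{x,i}\in\R^{n+1}$, indexed by $x\in P$ and $1\le i\le n$, such that:
\begin{enumerate}
\item[(i)] the circles are pairwise distinct, and $\gamma_{x,i}$ passes through $x$;
\item[(ii)] $\gamma_{x,i}$ contains four points of $P\setminus\{x\}$ which divide it into arcs of length less than $\pi$;
\item[(iii)] $\mathbf e_{x,i}$ is orthogonal to the plane of $\gamma_{x,i}$, and $\mathbf e_{x,1},\dots,\mathbf e_{x,n}$ is a basis of $T_xS^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=12n+4$ and $\theta_j=\pi j/N$ for $0\le j<N$. Let $P\subset S^2\subset S^n$ consist of the antipodal pairs in the directions $(\cos\theta_j,\sin\theta_j,\sin3\theta_j)$. If $j,k,l$ are distinct and $j+k+l\equiv0\pmod N$, then
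\[
\sin(\theta-\theta_j)\sin(\theta-\theta_k)\sin(\theta-\theta_l)
\]
is a nonzero linear combination of $\cos\theta$, $\sin\theta$ and $\sin3\theta$. So there is a great circle of $S^2$ which meets $P$ in exactly the pairs $j,k,l$.

Each index lies in at least $(N-4)/2=6n$ such triples. Any set $I$ of indices therefore meets at least $2n|I|$ triples. By Hall's theorem we can assign to each index $2n$ triples containing it, using no triple twice. Give $n$ of the resulting circles to each of the two antipodal points. This proves (i), and the other two pairs on each circle give (ii).

For $i=1,2$, let $\mathbf e_{x,i}$ be a unit normal to $\gamma_{x,i}$ in $T_xS^2$. These two vectors are independent because the circles are distinct. For the remaining vectors take an orthonormal basis of $(\R^3)^\perp\subset\R^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nowalk}]
\emph{Step 1: the metric.} Let $H>1$ be a constant, to be fixed in Step 4 in terms of $\Lambda$ and the configuration alone. Consider one circle $\gamma=\gamma_{x,i}$. Let $t_0$ be the parameter of $x$, and $t_1,\dots,t_4$ those of the points in (ii). Take $\mathbf e_{x,i}$ as the first axis of the variable $w$. Choose a smooth periodic function $\zeta$ with $\zeta(t_0)=1$ and $\zeta(t_j)=0$ for $1\le j\le4$. For $\tau\in[0,1]$ set
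\begin{align*}
A_\tau(t)&=\operatorname{diag}\big(H^{\tau\zeta(t)},H^{-\tau\zeta(t)},1,\dots,1\big),\\
L_\tau(t,w,p)&=\tfrac12|A_\tau p+\dot A_\tau w|^2-\tfrac12|A_\tau w|^2 .
\end{align*}
This is where we use $n\ge3$. We have $\det A_\tau=1$, and $\tilde W=A_\tau W$ turns the Euler--Lagrange equation of $L_\tau$ into $\ddot{\tilde W}+\tilde W=0$.

We pass from $L_1$ to $L_0$ with a logarithmic cutoff, as in Gromov's local flexibility lemma (see \cite{BH}). Let $\chi:\R\to[0,1]$ be smooth, equal to zero on $(-\infty,1]$ and to one on $[2,\infty)$. For small $\alpha>0$ put
\[
\ell=\ell_0+L_{\tau(r)}-L_0,\qquad \tau(r)=\chi\big(\alpha\log(1/r)\big),\qquad\tau(0)=1 .
\]
This function is smooth, and equals $\ell_0$ for $r\ge e^{-1/\alpha}$. Distinct great circles have disjoint lifts to the projectivized tangent bundle. For small $\alpha$ we can therefore make all these modifications at once, on disjoint sets of directions. Call the result $F$. The derivatives of $\ell-\ell_0$ of order $j\le2$ are $O(r^{2-j})$, uniformly in $\alpha$. Hence $F\to F_0$ in $C^1$ as $\alpha\to0$, and $F$ stays bounded in $C^2$.

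\emph{Step 2: proof of (a).} Take any sequence $\alpha_i\to0$ and any directions with $0<r_i\le e^{-1/\alpha_i}$. Along a subsequence,
\[
\tau\big(r_i|(W,Q)|\big)=\chi\big(\alpha_i\log(1/r_i)-\alpha_i\log|(W,Q)|\big)
\]
converges to a constant $\tau_*$, smoothly on compact subsets of $\{(W,Q)\ne0\}$. Thus $\hat\ell_i\to L_{\tau_*}$. In particular $\partial_p^2\ell$ is uniformly positive definite for small $\alpha$, so $F$ is a Finsler metric. After passing to a further subsequence, Lemma \ref{lem:rescale} applies with $k=1$. It shows that the flag curvatures tend uniformly to one, and that $S$ and $\dot S$ for the round volume tend uniformly to zero. Directions with $r=0$ are covered by continuity, and $F$ is round near all remaining directions.

At each point, $F-F_0$ is supported on a set of directions of measure $O(e^{-(n-1)/\alpha})$, and it is bounded in $C^2$. Since $|B_x|=\frac1n\int_{S^{n-1}}F^{-n}$, the Hausdorff measure is $e^{-V}\mathrm{vol}$ with $V\to0$ in $C^2$. Passing to this measure adds to $S$ and $\dot S$ the first two derivatives of $V$ along geodesics. These tend to zero, because the sprays are uniformly bounded by \eqref{eq:spray}. Thus $\Ric_{n+\eta}\to n-1$ uniformly. Fix $\alpha$ so small that $F$ is $\eta$-close to $F_0$ in $C^1$, that $\frac12F_0\le F\le2F_0$, and that (a) holds by \eqref{eq:Ohta}.

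\emph{Step 3: test functions along one circle.} Let $m$ be a Markov kernel. Set $\theta=-\inf\kappa_m\ge-1$ and $\bar M=\sup M_3$. We may assume $\theta<\infty$. Constants $C_F$ may depend on $F$ but not on $m$.

Return to $\gamma=\gamma_{x,i}$ and write $A=A_1$. Near $r=0$ we have $\ell=1+L_1+O(r^4)$. So \eqref{eq:normal} holds in the coordinates $(t,\tilde w)$, where $\tilde w=A(t)w$, with $R_t=I$. Let $w(z)$ be the component of $z\in\R^{n+1}$ orthogonal to the plane of $\gamma$, and define
\[
\beta(t)=\int\langle z,\dot\gamma(t)\rangle\,dm_{\gamma(t)}(z),\qquad
\sigma(t)^2=\int|A(t)w(z)|^2\,dm_{\gamma(t)}(z).
\]
Let $q$ be smooth near an interval $[t_-,t_+]$ and satisfy $\dot q+q^2+1<0$. We claim that
\begin{equation}\label{eq:arc}
\Big[\beta+\tfrac12q\sigma^2\Big]_{t_-}^{t_+}\le\theta\,(t_+-t_-)+C_F\bar M ,
\end{equation}
where the constant may also depend on $q$. Indeed, by \eqref{eq:dual}, the function $f=t+\frac12q(t)|\tilde w|^2$ satisfies
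\[
F^*(df)=1+\tfrac12(\dot q+q^2+1)|\tilde w|^2+O(|\tilde w|^3)\le1
\]
near the arc. It is therefore 1-Lipschitz on every ball of some fixed radius $r_1$ centred on the arc. Given $t<t'<t+r_1/2$ in the interval, extend $f$ from $B(\gamma(t),r_1)$ to a 1-Lipschitz function $\tilde f$ on $S^n$. For $s\in\{t,t'\}$ and all $z\in S^n$,
\[
\Big|\tilde f(z)-s-\langle z,\dot\gamma(s)\rangle-\tfrac12q(s)|A(s)w(z)|^2\Big|\le C_F\,d(\gamma(s),z)^3 .
\]
This is Taylor's formula near $\gamma(s)$, and follows from boundedness elsewhere. Insert it into
\[
\int\tilde f\,dm_{\gamma(t')}-\int\tilde f\,dm_{\gamma(t)}\le(1+\theta)(t'-t).
\]
Summing over a fixed fine partition of $[t_-,t_+]$ proves \eqref{eq:arc}.

The points $t_1,\dots,t_4$ divide the circle into four arcs $[t_-,t_+]$ of length less than $\pi$. On each of them choose $\omega>1$ with $\omega(t_+-t_-)<\pi$, and take
\[
q(t)=\omega\cot\omega(t-t_*),\qquad t_+-\pi/\omega<t_*<t_- .
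\]
Then $\dot q+q^2=-\omega^2<-1$, and $q$ is strictly increasing in $t_*$. On the arc containing $t_0$, use a larger value of $t_*$ before $t_0$ than after it, so that $q(t_0-)>q(t_0+)$. Add the five inequalities \eqref{eq:arc}. The terms $\beta$ cancel, and we obtain
\begin{equation}\label{eq:circle}
\sigma(t_0)^2\le C_1\sum_{j=1}^4\sigma(t_j)^2+C_2\,\theta+C_F\bar M .
\end{equation}
The positive constants $C_1$ and $C_2$ depend only on $t_0,\dots,t_4$, and in particular not on $H$.

\emph{Step 4: proof of (b).} Let $d_0$ be the round distance, and let $x\in P$ attain
\[
E=\max_{x\in P}\int d_0(x,z)^2\,dm_x(z).
\]
On each circle $\gamma_{x,i}$ we have $A(t_j)=I$ for $j\ge1$, and hence $\sigma(t_j)^2\le E$. At $t_0$ we have $\sigma(t_0)^2\ge H^2\int\langle z,\mathbf e_{x,i}\rangle^2dm_x$. By Lemma \ref{lem:config}(iii),
\[
\sum_{i=1}^n\langle z,\mathbf e_{x,i}\rangle^2\ge c\sin^2d_0(x,z)\ge c\big(d_0(x,z)^2-d_0(x,z)^3\big).
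\]
Summing \eqref{eq:circle} over $i$ gives
\[
(cH^2-C_3)E\le C_4\,\theta+C_F\bar M ,
\]
where $c,C_3,C_4>0$ depend only on $x$ and the configuration. Fix $H$ so that $cH^2-C_3\ge4\Lambda C_4$ for every $x\in P$. Since $\max_PM_2\le4E$, we conclude that $\theta\ge\Lambda\max_PM_2-C_F\bar M$.
\end{proof}

\begin{remark}
For $n=2$ the same proof works with the scalar $A_\tau=H^{\tau\zeta}$. It gives (b) and the pinching of the flag curvature, but not the curvature-dimension condition, because $\det A_\tau$ is no longer constant.
\end{remark}

\section{General Finsler manifolds}\label{sec:general}

\subsection{The deformation term}

We work in the Fermi chart of a unit vector $v$ at $x$. There $\nu_t$ is the law of $u'$ under $\lambda_{\gamma(t)}$. Denote the expression in braces in \eqref{eq:D} by $\cD^-(v,\psi)$. For admissible $X$ put
\[
\cD^+(v,X)=\int|(\nabla\phi_0+X)'|^2\,d\lambda_x .
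\]
The component along the geodesic does not appear in $\cD^+$. The next lemma shows that, as a result, only the transverse marginal of the ball matters.

\begin{lemma}\label{lem:duality}
We have $\cD(v)=\sup_\psi\cD^-(v,\psi)=\inf_X\cD^+(v,X)$.
\end{lemma}

\begin{proof}
In $L^2(\lambda_x;\R^{n-1})$, let $\mathcal N$ be the closure of $\{X':X\text{ admissible}\}$. It is orthogonal to $\nabla\psi(u')$ for every smooth $\psi$.

Conversely, suppose that $Y\perp\mathcal N$. Then $(0,Y)$ is orthogonal to all admissible fields. By de Rham's theorem, $(0,Y)=\nabla\Psi$ for some $\Psi\in H^1(B_x)$. Dilation followed by mollification approximates $\Psi$ in $H^1$ by functions which are smooth near $\overline{B_x}$ and still satisfy $\partial_1\Psi=0$. As $B_x$ is convex, these are functions of $u'$ alone. Thus the fields $\nabla\psi(u')$ are dense in $\mathcal N^\perp$.

The infimum of $\cD^+$ is the squared norm of the projection of $(\nabla\phi_0)'$ onto $\mathcal N^\perp$. It therefore equals
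\[
\sup_\psi\int\Big(2(\nabla\phi_0)'\cdot\nabla\psi(u')-|\nabla\psi(u')|^2\Big)\,d\lambda_x .
\]
By \eqref{eq:neumann}, this integral is $\cD^-(v,\psi)$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\cK=\frac12(\cR+\dot\cS-\cD)=\Ric^c/(2(n+2))$, and fix $\eta>0$. For each unit vector $v_0$, Lemma \ref{lem:duality} provides $\psi$ and $X$ with $\cD^+-\cD^-<\eta$. With these fixed, $X$ remains admissible for $v$ near $v_0$. The functions $\cD^\pm$ are continuous in $v$, and $\cD^-\le\cD\le\cD^+$. It follows that $\cD$, and hence $\cK$, is finite and continuous. By compactness, finitely many pairs $(\psi,X)$ suffice to have $\cD^+-\cD^-<\eta$ for every $v$. All constants below are therefore uniform in $v$, though they depend on $\eta$.

In the Fermi chart, \eqref{eq:b} and \eqref{eq:dual} give
\begin{equation}\label{eq:identify}
b^1(\gamma(t))=-\tfrac12\cS(\dot\gamma(t)),\qquad \int R_0(w,w)\,d\nu_0(w)=\cR(v).
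\end{equation}

\emph{Upper bound.} By \eqref{eq:normal}, at $(x,v)$ we have $F_x=0$, $F_\xi=(1,0)$ and
\[
D^2F\big[(u,Z),(u,Z)\big]=|Z'|^2-R_0(u',u').
\]
Thus $J=\frac12(\cD^+-\cR-\dot\cS)\le-\cK(v)+\eta$. By \eqref{eq:upper}, for any two points joined by a minimizing geodesic $\gamma$,
\begin{equation}\label{eq:ub}
W_1(\mu_x^\eps,\mu_y^\eps)\le d(x,y)\Big(1-\eps^2\min_t\cK(\dot\gamma(t))+\eta\eps^2+C\eps^3\Big).
\end{equation}

\emph{Lower bound.} Let $y=\gamma(\delta)$ with $\delta$ small. Define
\[
h(w)=\tfrac12R_0(w,w)+\tfrac12|\nabla\psi(w)|^2,\qquad
f(t,w)=t+\eps^2\big(\psi(w/\eps)-t\,h(w/\eps)\big).
\]
On a tube $|w|\le C\eps$, $|t|\le C(\delta+\eps)$, we have
\[
df=\big(1-\eps^2h,\ \eps\nabla\psi-\eps t\nabla h\big),
\]
with $h$ and $\psi$ evaluated at $w/\eps$. The second order terms in \eqref{eq:dual} cancel by the choice of $h$, and so
\[
F^*(df)=1+O\big(\eps^2(\delta+\eps)\big).
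\]
The spray is $C^1$, so short minimizing geodesics depend in a Lipschitz way on their endpoints. The minimizing geodesic from $z\in B(x,\eps)$ to $z'\in B(y,\eps)$ therefore lies in such a tube. Hence
\begin{equation}\label{eq:lip}
f(z')-f(z)\le\big(1+C\eps^2(\delta+\eps)\big)\,d(z,z').
\end{equation}

For $0\le s\le\delta$,
\[
\int f\,d\mu^\eps_{\gamma(s)}=s+\int\Big(\eps u^1+\eps^2\psi(u')-\eps^2(s+\eps u^1)h(u')\Big)\,d\lambda_{\gamma(s),\eps}(u).
\]
We differentiate in $s$ before estimating, so that the final error is proportional to $\delta$ even when $\delta\ll\eps$. Lemma \ref{lem:measures} and \eqref{eq:identify} give
\begin{align*}
\frac{d}{ds}\int f\,d\mu^\eps_{\gamma(s)}
&=1+\eps^2\Big(-\tfrac12\dot\cS(v)+\frac{d}{dt}\Big|_0\int\psi\,d\nu_t-\int h\,d\nu_0\Big)+O\big(\eps^2(\delta+\eps)\big)\\
&=1+\tfrac12\eps^2\big(\cD^--\cR-\dot\cS\big)+O\big(\eps^2(\delta+\eps)\big).
\end{align*}
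Integrate over $[0,\delta]$, and integrate \eqref{eq:lip} against an optimal coupling. This yields
\begin{equation}\label{eq:lb}
W_1(\mu_x^\eps,\mu_y^\eps)\ge\delta\Big(1-\eps^2\cK(v)-\eta\eps^2-C\eps^2(\delta+\eps)\Big).
\end{equation}

For small $\delta$ we have $d(x,y)=\delta$. Since $\cK$ is uniformly continuous and $\eta$ is arbitrary, \eqref{eq:ub} and \eqref{eq:lb} prove the expansion. For the last assertion, \eqref{eq:ub} bounds $\kappa^\eps$ from below on all pairs. The matching upper bound on the infimum is \eqref{eq:lb}, applied with $\delta=\eps$ at a minimum point of $\cK$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Berwald metrics}

A Finsler metric is Berwald if its spray is quadratic in $\xi$. The spray then defines a torsion-free linear connection whose parallel transport preserves $F$. Let $h$ be the Binet--Legendre metric \cite{MT}, given by $h^{ij}=(n+2)a^{ij}$, and let $\Ric_h^\sharp$ be its Ricci endomorphism.

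\begin{corollary}
For a reversible Berwald metric with its Hausdorff measure,
\[
\Ric^c(v)=g_v\big(v,\Ric_h^\sharp v\big).
\]
\end{corollary}

\begin{proof}
Parallel transport maps unit balls linearly onto unit balls. Hence $\cD=0$ and $S=0$, and the connection is the Levi-Civita connection of $h$. Also $T=0$, because $G$ is quadratic.

Let $R$ be the curvature tensor of $h$, so that $R_vu=R(u,v)v$. Invariance of $F$ under holonomy gives $g_\xi(\xi,R(u,v)\xi)=0$ for all $\xi\ne0$. Differentiating in $\xi$ at $\xi=v$ in the direction $u$, we get $g_v(R_vu,u)=g_v(v,R(v,u)u)$. Now average over $u\in B_x$.
\end{proof}

The Finsler Ricci curvature in this case is $\tr R_v=h(v,\Ric_h^\sharp v)$. If $h$ is Einstein with nonzero constant, then $\Ric^c$ is constant on unit vectors, while $\tr R_v$ is constant only if $F$ is Riemannian. So the two curvatures differ even when the drift and deformation terms vanish.

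\subsection{A spectral gap estimate}

By Lemma \ref{lem:measures}, every smooth $f$ satisfies
\begin{equation}\label{eq:generator}
\int f\,d\mu_x^\eps=f(x)+\frac{\eps^2}{2(n+2)}\Delta^cf(x)+O(\eps^3)\quad\text{in }C^1,
\end{equation}
where
\[
\Delta^cf=\frac{n+2}{\varrho^2|B_x|}\,\partial_i\big(\varrho^2|B_x|\,a^{ij}\partial_jf\big).
\]
This operator is linear, elliptic and self-adjoint for the measure $\varrho^2|B_x|\,dx$. For the Hausdorff measure it is Centore's mean value Laplacian \cite{Ce}. The argument of \cite{Ol1} relating contraction to the spectrum now applies.

\begin{corollary}
If $\Ric^c\ge K$, then $\Lip(e^{t\Delta^c}f)\le e^{-Kt}\Lip(f)$ for all smooth $f$ and $t\ge0$. In particular, every nonzero eigenvalue of $-\Delta^c$ is at least $K$.
\end{corollary}

\begin{proof}
Let $f_t=e^{t\Delta^c}f$ and $s=\eps^2/(2(n+2))$. By \eqref{eq:generator}, $f_{t+s}$ differs from $x\mapsto\int f_t\,d\mu_x^\eps$ by $o(s)$ in $C^1$. The last assertion of Theorem \ref{thm:main} gives
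\[
\Lip(f_{t+s})\le(1-Ks)\Lip(f_t)+o(s).
\]
Since $t\mapsto\Lip(f_t)$ is continuous, Gronwall's lemma proves the first claim. The second follows by taking $f$ to be an eigenfunction.
\end{proof}

On the spheres of Theorem \ref{thm:noCD} this gives a spectral gap of at least $n-1-\eta$, although the weighted Ricci curvature takes large negative values for every smooth reference measure.

\end{document}
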